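\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,url}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Mir}{\mathcal{M}}
\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\title{The genus of the $n$-cube in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1991, K\"uhnel and Schulz generalized Ringel's genus embedding of the $n$-cube graph by placing the $k$-skeleton of the $n$-cube in a $2k$-dimensional manifold. We prove that their embeddings have minimum genus for all $n$ and $k$. More generally, if a cubical $2k$-manifold immerses in a cube, then its $k$-skeleton embeds in no $2k$-manifold with a smaller middle Betti number.
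\end{abstract}

\section{Introduction}

One of the oldest exact results in topological graph theory, due to Ringel~\cite{Ringel-Cube} and to Beineke and Harary~\cite{BeinekeHarary}, is that the graph of the $n$-cube has genus
$$1+(n-4)2^{n-3}.$$
The embedding is built by repeatedly joining a surface to its mirror image, and Euler's formula shows that it is optimal. The same two ingredients give the genus of many other Cartesian products~\cite{White,Pisanski}, including the prisms $K_n\times K_2$, whose last cases were settled by Sun~\cite{Sun}. We consider the corresponding problem in higher dimensions.

Let $S_g^{2k}$ be the connected sum of $g$ copies of $S^k\times S^k$. The \emph{genus} $\gamma(X)$ of a $k$-dimensional complex $X$ is the least $g$ such that $X$ embeds in $S^{2k}_g$. Its \emph{Euler genus} $\eg(X)$ is the least value of $b_k(M)=\dim H_k(M;\F_2)$ over all closed $2k$-manifolds $M$ in which $X$ embeds. Thus $\eg(X)\leq 2\gamma(X)$, and for $k=1$ these are the usual graph parameters. Manifolds and embeddings are only assumed to be topological.

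Write $Q_n$ for the $n$-cube and $X^{(k)}$ for the $k$-skeleton of a complex $X$. The first ingredient, reflection, works in every dimension:

\begin{proposition}[K\"uhnel and Schulz~\cite{KuhnelSchulz}; see also~\cite{GitlerLopez,Lopez}]
For $n\geq 2k+1$, the complex $Q_n^{(k)}$ embeds in $S^{2k}_g$, where
$$g=\sum_{j=0}^{n-2k-2}2^j\binom{k+j}{k}.$$
\label{prop-upper}
\end{proposition}

The second ingredient does not carry over. When $k\geq 2$, a $k$-dimensional complex does not separate a $2k$-manifold, so there are no regions to count. We prove the matching lower bound by other means, which gives the following formula:

\begin{theorem}
For all $k\geq 1$ and $n\geq 2k+1$, the genus of the $k$-skeleton of the $n$-cube is
$$\gamma\big(Q_n^{(k)}\big)=\sum_{j=0}^{n-2k-2}2^j\binom{k+j}{k},$$
and its Euler genus is twice this number.
\label{thm-cube}
\end{theorem}

For example, the $2$-skeleta of $Q_6$, $Q_7$, and $Q_8$ have genus $1$, $7$, and $31$. For $n\leq 2k+1$, the genus is $0$.

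The lower bound is an instance of a general principle. It plays the role of the familiar fact that a quadrilateral embedding of a bipartite graph is always optimal. The terms used in its statement are defined in Section~\ref{sec-cubical}, and the hypothesis holds in particular for every cubical manifold that is a subcomplex of a cube or of a cubical lattice.

\begin{theorem}
Let $N$ be a cubical $2k$-manifold that immerses in a cube. Then
$$\eg\big(N^{(k)}\big)=b_k(N).$$
\label{thm-main}
\end{theorem}

As a second application, we extend White's formula~\cite{White} for products of even cycles to all dimensions. Here $[t^k]$ extracts the coefficient of $t^k$ from a power series.

\begin{corollary}
Let $T$ be a Cartesian product of $d\geq 2k$ even cycles, regarded as a cubical complex, and let $m$ be its number of vertices. Then
$$\eg\big(T^{(k)}\big)=2\binom{d-1}{k-1}+\frac{m}{4^k}\,[t^k]\,(1+t)^{d-1}(1-t)^{2k+1-d}.$$
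\label{cor-torus}
\end{corollary}

Earlier lower bounds in higher dimensions concern simplicial complexes, and above all K\"uhnel's conjectured analogue~\cite{Kuhnel-Heawood} of the Heawood inequality for skeleta of simplices. Pat\'ak and Tancer~\cite{PatakTancer} and Dzhenzher and Skopenkov~\cite{DzhenzherSkopenkov} obtained partial results by bounding the rank of the intersection form, as we also do. Adiprasito~\cite{Adiprasito} introduced an approach through face rings, and Adiprasito and Hakavuori~\cite{AdiprasitoHakavuori} recently connected it to the van Kampen obstruction. The resulting inequalities apply to complexes with more than about $k+2$ times as many $k$-faces as $(k-1)$-faces. For $k\geq 2$, this ratio is at most $2$ in every triangulation of a $k$-dimensional cubical complex, so they cannot be applied directly here. We do not address whether K\"uhnel's bound for simplices is attained infinitely often.

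Our proof has a local part and a global part. The local part (Theorem~\ref{thm-linking}) is an inequality of Conway--Gordon--Sachs type. It implies that, summed over all bipartitions of the vertices, no embedding of the $(k-1)$-skeleton of a triangulated $S^{2k-1}$ has less linking than the given one. Its proof uses the anisotropy of face rings in characteristic~$2$, discovered by Papadakis and Petrotou~\cite{PapadakisPetrotou}, together with the topological interpretation of that phenomenon in~\cite{AdiprasitoHakavuori}. The global part sweeps the complex by a height function to put the intersection form in block triangular shape, and then averages over height functions. Averages of this kind, and their relation to graded Betti numbers, are familiar from the theory of tight triangulations~\cite{Kuhnel-Tight,Murai}.

\section{Background}

We refer to Stanley~\cite{Stanley} for face rings and to Matou\v{s}ek~\cite{Matousek} for deleted joins.

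Fix $k\geq 1$ and $n\geq 2k+1$, and write $\bar S$ for the complement of a subset $S$ of $[n]=\{1,\dotsc,n\}$. All chains have coefficients in the field of rational functions
$$\F=\F_2(t_1,\dotsc,t_n).$$
Betti numbers over $\F$ and over $\F_2$ are the same. A simplicial complex $K$ on $[n]$ contains the empty face and need not use every element of $[n]$ as a vertex. Its chain complex is always the augmented one. We write $K[S]$ for the subcomplex induced on $S$, $Z_j$ for the space of $j$-cycles, and $\tilde b_j$ for reduced Betti numbers.

We use the following observation twice: if one argument of a bilinear form is restricted to a subspace of codimension $r$, then the rank of the form drops by at most $r$.

\subsection{Cubical complexes}\label{sec-cubical}

A \emph{cubical complex} is a finite regular cell complex whose cells are combinatorial cubes. An \emph{immersion} of a cubical complex $X$ in $Q_n=[0,1]^n$ is a map $\pi\colon X\to Q_n$ that sends each cell isomorphically onto a face, and sends distinct cells with a common vertex to distinct faces. A cell containing the vertex $v$ is then determined by the set $\sigma\subseteq[n]$ of coordinates that vary on its image, and we denote it by $[v,\sigma]$. These sets $\sigma$ form a simplicial complex $X_v$ on $[n]$, the \emph{link} of $v$. A \emph{cubical $2k$-manifold} is a cubical complex in which every vertex link is a triangulated $(2k-1)$-sphere.

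If $a$ is a $k$-chain of $X$, let $a_v$ be the $(k-1)$-chain of $X_v$ in which $\sigma$ has the coefficient that $[v,\sigma]$ has in $a$. When $a$ is a cycle, so is $a_v$.

\subsection{Linking forms}\label{sec-forms}

Let $\Diamond$ be the unit sphere of the $\ell_1$-norm on $\R^n$, triangulated as the boundary of the cross-polytope. For disjoint $\sigma,\tau\subseteq[n]$, let $\sigma*\tau$ be the simplex on whose interior the coordinates in $\sigma$ are positive, those in $\tau$ are negative, and the others vanish. For a simplicial complex $K$ on $[n]$, let $D(K)\subseteq\Diamond$ consist of those $\sigma*\tau$ for which $\sigma$ and $\tau$ are faces of $K$ with at most $k$ elements each. This is the deleted join of the $(k-1)$-skeleton of $K$.

A \emph{Gauss map} for $K$ is a continuous map $\phi\colon D(K)\to S^{2k-1}$ with $\phi(-y)=-\phi(y)$. Each $(2k-1)$-cycle $z$ of $D(K)$ has a \emph{degree} $\deg_\phi z\in\F$, defined by $\phi_*[z]=(\deg_\phi z)[S^{2k-1}]$. For $S\subseteq[n]$, the \emph{linking form} of $\phi$ is
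$$\lambda_S\colon Z_{k-1}(K[S])\times Z_{k-1}(K[\bar S])\to\F,\qquad \lambda_S(\alpha,\beta)=\deg_\phi(\alpha*\beta).$$

Call a $(2k-1)$-cycle $z$ of $\Diamond$ \emph{symmetric} if it is invariant under the antipodal map. It is then the transfer (that is, the full preimage) of a unique cellular cycle $z'$ of $\RP^{n-1}$. Let $\nu(z)\in\F$ be the value of $\eta^{2k-1}$ on $z'$, where $\eta$ generates $H^1(\RP^{n-1};\F_2)$. The function $\nu$ is linear. The next lemma is a standard form of the Borsuk--Ulam theorem.

\begin{lemma}
If $\phi$ is a Gauss map for $K$ and $z$ is a symmetric cycle of $D(K)$, then $\deg_\phi z=\nu(z)$.
\label{lem-borsuk}
\end{lemma}
\begin{proof}
The map $D(K)/{\pm1}\to\RP^{2k-1}$ induced by $\phi$ pulls the generator of the first cohomology back to $\eta$, since both classes describe the same double cover. It therefore sends $[z']$ to $\nu(z)[\RP^{2k-1}]$. Now apply the transfer, which is natural and sends $[\RP^{2k-1}]$ to $[S^{2k-1}]$.
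\end{proof}

\subsection{Stresses}

In the polynomial ring $\F[x]=\F[x_1,\dotsc,x_n]$, let $\Theta$ be the ideal generated by the linear forms
$$\theta_j=\sum_{i=1}^n t_i^jx_i,\qquad 0\leq j\leq 2k-1.$$
Thus $\sum_i p(t_i)x_i\in\Theta$ for every polynomial $p$ over $\F$ of degree less than $2k$. Let $U\subseteq\F^n$ be the common kernel of these forms. It has dimension $n-2k$, and $\F[x]/\Theta$ is the ring of polynomials on $U$. For $S\subseteq[n]$, we write
$$x_S=\prod_{i\in S}x_i\qquad\text{and}\qquad\Delta(S)=\prod_{i,j\in S,\ i<j}(t_i+t_j).$$

A \emph{stress} of degree $j$ is a linear functional $\omega$ on $(\F[x]/\Theta)_j$. We abbreviate $\omega(x_\sigma)$ to $\omega_\sigma$. If $K$ is a simplicial complex on $[n]$, its face ring $\F[K]$ is the quotient of $\F[x]$ by the monomials $x_S$ with $S\notin K$. Put $A(K)=\F[K]/\Theta\F[K]$, and let $W_j(K)$ be the dual space of $A(K)_j$. Its elements are stresses, and they satisfy $\omega_\sigma=0$ whenever $\sigma\notin K$.

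Suppose that $K$ is a triangulated $(2k-1)$-sphere. The $\theta_j$ form a linear system of parameters for $\F[K]$, because the Vandermonde determinant $\Delta(\sigma)$ is nonzero for each facet $\sigma$. The following classical facts therefore apply (see~\cite[Chapters II and III]{Stanley}):
\begin{itemize}
\item[(F1)] The forms $\theta_0,\dotsc,\theta_{2k-1}$ are a regular sequence on $\F[K]$.
\item[(F2)] The space $A(K)_{2k}$ is one-dimensional, and multiplication $A(K)_j\times A(K)_{2k-j}\to A(K)_{2k}$ is a perfect pairing for every $j$.
\item[(F3)] (Hochster's formula.) $\displaystyle\dim\Tor_i^{\F[x]}(\F[K],\F)_{i+j}=\sum_{|S|=i+j}\tilde b_{j-1}(K[S])$.
\end{itemize}

\section{The mirror construction}\label{sec-mirror}

This section contains the upper bounds. The construction is that of K\"uhnel and Schulz~\cite{KuhnelSchulz}. For a simplicial complex $K$ on $[n]$, the \emph{mirror complex} $\Mir(K)$ is the union of all faces of $Q_n$ whose set of varying coordinates belongs to $K$. Each of its vertex links is $K$, so it is a cubical $2k$-manifold whenever $K$ is a $(2k-1)$-sphere.

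\begin{lemma}
Let $N$ be a cubical $2k$-manifold with $m$ vertices, all of whose links are isomorphic to $K$, and let $F(s)=\sum_{\sigma\in K}s^{|\sigma|}$. Then
$$b_k(N)=2\sum_{j<k}(-1)^{k-1-j}b_j(N)+\frac{m}{4^k}\,[t^k]\,\frac{(1-t)^{2k+1}}{1+t}\,F\Big(\frac{t}{1-t}\Big).$$
The last term depends only on $m$ and on $F(s)$ modulo $s^{k+1}$.
\label{lem-betti}
\end{lemma}
\begin{proof}
Let $h(t)=\sum_jh_jt^j=(1-t)^{2k}F(t/(1-t))$. Since a $j$-cube has $2^j$ vertices, we have $\chi(N)=mF(-1/2)=m\,4^{-k}h(-1)$. The Dehn--Sommerville relations $h_j=h_{2k-j}$ give
$$(-1)^kh(-1)=h_k-2h_{k-1}+2h_{k-2}-\dotsb=[t^k]\,\frac{1-t}{1+t}\,h(t).$$
So the last term of the formula is $(-1)^k\chi(N)$, and the claim follows from Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
Let $K$ be the boundary of the cyclic $2k$-polytope with $n$ vertices. Every $k$-subset of $[n]$ is a face of $K$, so $N=\Mir(K)$ has the same $k$-skeleton as $Q_n$. In particular, $N$ is $(k-1)$-connected. Since $F(s)\equiv(1+s)^n$ modulo $s^{k+1}$, Lemma~\ref{lem-betti} gives
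$$b_k(N)=c_n-2(-1)^k,\qquad\text{where}\quad c_n=2^{n-2k}\,[t^k]\,\frac{(1-t)^{2k+1-n}}{1+t}.$$
We have $c_{2k+1}=2(-1)^k$ and
$$c_{n+1}-c_n=2^{n-2k}\,[t^k]\,(1-t)^{2k-n}=2^{n-2k}\binom{n-k-1}{k}.$$
Summing these differences shows that $b_k(N)=2g$, with $g$ as in the statement.

It remains to identify $N$ with $S^{2k}_g$. It is homeomorphic to a transverse intersection of real quadrics (see~\cite{GitlerLopez}), which is a stably parallelizable smooth manifold. For $k=1$, it is therefore an orientable surface. For $k=2$, it is simply connected with an even intersection form of signature $0$, and Freedman's classification~\cite{Freedman} applies. For $k\geq 3$, Gitler and L\'opez de Medrano~\cite{GitlerLopez} proved that the manifold obtained in this way from a neighborly $2k$-polytope is a connected sum of copies of $S^k\times S^k$.
\end{proof}

\begin{proposition}
Let $T$ be as in Corollary~\ref{cor-torus}. There is a cubical $2k$-manifold $N$ that immerses in a cube, has $N^{(k)}=T^{(k)}$, and has $b_k(N)$ equal to the number stated in that corollary.
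\label{prop-torus}
\end{proposition}
\begin{proof}
For all $d\geq 2k$, the boundary $O$ of the $d$-dimensional cross-polytope has a subcomplex $K$ that is a $(2k-1)$-sphere and contains $O^{(k-1)}$. This is clear for $k=1$, and is due to Jockusch~\cite{Jockusch} for $k=2$ and to Novik and Zheng~\cite{NovikZheng} in general. The complex $\Mir(O)\subseteq Q_{2d}$ is a product of $d$ four-cycles, and we imitate its subcomplex $\Mir(K)$ inside $T$.

Label the vertices of $O$ by $\pm1,\dotsc,\pm d$, and color the edges of the $i$th factor of $T$ alternately with $+i$ and $-i$. Let $N$ consist of the cells of $T$ whose set of colors is a face of $K$. Every link of $N$ is isomorphic to $K$, and $N^{(k)}=T^{(k)}$. A cycle of length $2\ell$ is a subcomplex of $Q_\ell$, so $T$ and $N$ are subcomplexes of a cube. Finally, $b_j(N)=b_j(T)=\binom dj$ for $j<k$, and $F(s)\equiv(1+2s)^d$ modulo $s^{k+1}$. Lemma~\ref{lem-betti} now gives the stated value.
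\end{proof}

\section{A linking inequality}

The local part of the argument is the following statement.

\begin{theorem}
Let $K$ be a triangulated $(2k-1)$-sphere on $[n]$. The linking forms of any Gauss map for $K$ satisfy
$$\sum_{S\subseteq[n]}\rank\lambda_S\ \geq\ \sum_{S\subseteq[n]}\tilde b_{k-1}(K[S]).$$
\label{thm-linking}
\end{theorem}

\begin{remark}
By coning, an embedding of $K^{(k-1)}$ in $S^{2k-1}$ yields a Gauss map whose linking forms record the ordinary linking numbers modulo $2$. For the inclusion of $K^{(k-1)}$ in $K$, Alexander duality gives equality. When $K$ is the join of two $3$-cycles, its graph is $K_6$, and we recover the theorem of Conway and Gordon~\cite{ConwayGordon} and Sachs~\cite{Sachs} that every spatial $K_6$ contains two linked triangles.
\end{remark}

\subsection{A nondegenerate form on stresses}

Given two stresses $\omega,\omega'$ of degree $k$, define a chain of $\Diamond$ by
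$$z(\omega,\omega')=\sum_{\sigma,\tau}\Delta(\sigma\cup\tau)\,\omega_\sigma\,\omega'_\tau\ \sigma*\tau,$$
where the sum is over ordered pairs of disjoint $k$-subsets of $[n]$. This chain is a cycle. Indeed, let $\rho$ and $\tau$ be disjoint sets of sizes $k-1$ and $k$, and put $p(t)=\prod_{j\in\rho\cup\tau}(t+t_j)$. The coefficient of $\rho*\tau$ in the boundary is
$$\Delta(\rho\cup\tau)\,\omega'_\tau\;\omega\Big(x_\rho\sum_ip(t_i)x_i\Big),$$
which vanishes because $p$ has degree $2k-1$. The same argument applies to $\tau*\rho$.

The antipodal map exchanges $z(\omega,\omega')$ and $z(\omega',\omega)$, so we may define
$$q(\omega)=\nu\big(z(\omega,\omega)\big).$$

The next lemma is a version of the anisotropy theorem of~\cite{PapadakisPetrotou}, and the idea of detecting a square by differentiation is theirs. For parameters on the moment curve, see~\cite{MomentCurve}. For the expression of the square as a van Kampen obstruction, see~\cite[Theorem B]{AdiprasitoHakavuori}. We give a direct proof of the form that we need.

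\begin{lemma}
If $\omega$ is a nonzero stress of degree $k$, then $q(\omega)\neq0$.
\label{lem-anisotropy}
\end{lemma}
\begin{proof}
For a $k$-set $\sigma$, let $\partial_\sigma=\prod_{i\in\sigma}\partial/\partial t_i$. We will show that
\begin{equation}
\partial_\sigma q(\omega)=\Delta(\sigma)^4\,\omega_\sigma^2.
\label{eq-derivative}
\end{equation}
This suffices, because the squarefree monomials span $(\F[x]/\Theta)_k$. To see this, suppose that a monomial of degree $k$ has support $\rho$ and is divisible by $x_i^2$. Choose $p$ of degree less than $2k$ with $p(t_i)=1$ and $p(t_j)=0$ for $j\in\rho\setminus\{i\}$. Replacing one factor $x_i$ by $\sum_{j\notin\rho}p(t_j)x_j$ expresses the monomial in terms of monomials with larger support.

First, $q$ is additive. The difference $z(\omega+\omega',\omega+\omega')-z(\omega,\omega)-z(\omega',\omega')$ is the transfer of the image of $z(\omega,\omega')$ in $\RP^{n-1}$. That image is null-homologous, since $H_{2k-1}(\Diamond)=0$. We also have $q(c\omega)=c^2q(\omega)$ for $c\in\F$, and $\partial_\sigma$ commutes with multiplication by squares. Hence the stresses satisfying~\eqref{eq-derivative} form a subspace, and it is enough to check a spanning set.

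For a $(2k+1)$-set $C\subseteq[n]$, define $u^C\in\F^n$ by
$$u^C_i=\prod_{j\in C\setminus\{i\}}(t_i+t_j)^{-1}\quad\text{for }i\in C,\qquad u^C_i=0\quad\text{otherwise.}$$
By Lagrange interpolation, $u^C\in U$, so evaluation at $u^C$ is a stress $\omega^C$ of degree $k$. These stresses span. Equivalently, a form of degree $k$ on $U$ that vanishes at every $u^C$ is zero. For $n=2k+1$, this holds because $u^{[n]}$ spans $U$. For larger $n$, induction shows that the form vanishes on each hyperplane $U\cap\{x_i=0\}$. These $n$ hyperplanes are distinct, as the vectors $u^C$ show, and $n>k$. So the form is zero.

We now compute $q(\omega^C)$. If $\sigma\cup\tau=C\setminus\{i\}$, then $\Delta(\sigma\cup\tau)=\Delta(C)u_i^C$, and the coefficient of $\sigma*\tau$ in $z(\omega^C,\omega^C)$ is
$$\Delta(C)\prod_{j\in C}u_j^C=\Delta(C)^{-1}.$$
All other coefficients vanish. Thus $z(\omega^C,\omega^C)$ is $\Delta(C)^{-1}$ times the sum of the facets of the deleted join of the $(k-1)$-skeleton of a $2k$-simplex. By a theorem of Flores (see~\cite[\S5.6]{Matousek}), that deleted join is a $(2k-1)$-sphere. For a free involution on such a sphere, the Gysin sequence shows that $\eta^{2k-1}$ is nonzero on the quotient. It follows that $q(\omega^C)=\Delta(C)^{-1}$.

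If $\sigma\not\subseteq C$, both sides of~\eqref{eq-derivative} vanish for $\omega^C$. Otherwise, write $\Delta(C)=\det(t_i^j)$, with rows $i\in C$ and columns $0\leq j\leq 2k$. The operator $\partial_\sigma$ differentiates the $k$ rows in $\sigma$. These rows become zero in the even columns and $1,t_i^2,\dotsc,t_i^{2k-2}$ in the $k$ odd columns. Therefore
$$\partial_\sigma\Delta(C)=\Delta(\sigma)^2\Delta(C\setminus\sigma)^2.$$
Let $\Pi$ be the product of $t_i+t_j$ over $i\in\sigma$ and $j\in C\setminus\sigma$. Then $\Delta(C)=\Delta(\sigma)\Delta(C\setminus\sigma)\Pi$ and $\omega^C_\sigma=\Delta(\sigma)^{-2}\Pi^{-1}$, so
$$\partial_\sigma q(\omega^C)=\frac{\partial_\sigma\Delta(C)}{\Delta(C)^2}=\Pi^{-2}=\Delta(\sigma)^4(\omega^C_\sigma)^2,$$
as required.
\end{proof}

\begin{corollary}
For any Gauss map $\phi$ for $K$, the bilinear form $B(\omega,\omega')=\deg_\phi z(\omega,\omega')$ on $W_k(K)$ is nondegenerate.
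\label{cor-nondegenerate}
\end{corollary}
\begin{proof}
For $\omega,\omega'\in W_k(K)$, the cycle $z(\omega,\omega')$ lies in $D(K)$, so $B$ is defined. By Lemmas~\ref{lem-borsuk} and~\ref{lem-anisotropy}, $B(\omega,\omega)=q(\omega)\neq0$ for all $\omega\neq0$.
\end{proof}

\subsection{From stresses to linked cycles}

Let $E=\F[e_1,\dotsc,e_n]/(e_1^2,\dotsc,e_n^2)$. Since the characteristic is $2$, this is the exterior algebra of $\F^n$. It has a basis of monomials $e_S$, and we write $[e_S]u$ for the coefficient of $e_S$ in $u$. Let $\Lambda\subseteq E$ be the exterior algebra of the subspace $U$.

The Pl\"ucker coordinates of the kernel of a matrix of full row rank are proportional to the complementary maximal minors of the matrix. Hence there is a nonzero linear functional $\kappa$ on $\Lambda$, vanishing below the top degree $n-2k$, such that
\begin{equation}
[e_{[n]}](e_Ru)=\Delta(R)\,\kappa(u)\qquad\text{for all }u\in\Lambda\text{ and }|R|=2k.
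\label{eq-plucker}
\end{equation}
The bilinear form $(u,u')\mapsto\kappa(uu')$ on $\Lambda$ is nondegenerate.

Let $K$ be a triangulated $(2k-1)$-sphere, and put $A=A(K)$. The relations $\theta_j=0$ say that the element $\xi=\sum_ix_i\otimes e_i$ of $A_1\otimes\F^n$ lies in $A_1\otimes U$. The ring $A$ acts on $\bigoplus_jW_j(K)$ by $(x_i\omega)(y)=\omega(x_iy)$. So multiplication by $\xi$ defines maps
$$d_j\colon P_j\to P_{j-1},\qquad\text{where}\quad P_j=W_j(K)\otimes\Lambda.$$

\begin{lemma}
$\displaystyle\dim P_k-2\rank d_k=\sum_{S\subseteq[n]}\tilde b_{k-1}(K[S])$.
\label{lem-koszul}
\end{lemma}
\begin{proof}
The complex $(P_\bullet,d)$ is the linear dual of the Koszul complex $A\otimes\bigwedge U^*$ of $A$ over the polynomial ring $\F[x]/\Theta$. The homology of that Koszul complex at $A_k\otimes\bigwedge^iU^*$ is
$$\Tor_i^{\F[x]/\Theta}(A,\F)_{i+k}\cong\Tor_i^{\F[x]}(\F[K],\F)_{i+k},$$
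where the isomorphism comes from (F1). Summing over $i$ and using (F3), we obtain
$$\dim P_k-\rank d_k-\rank d_{k+1}=\sum_S\tilde b_{k-1}(K[S]).$$
By (F2), we may identify $W_j(K)$ with $A_{2k-j}$, compatibly with the action of $A$. Multiplication in the commutative algebra $A\otimes\Lambda$, followed by $\kappa$, then gives perfect pairings $P_j\times P_{2k-j}\to A_{2k}\cong\F$. Multiplication by $\xi$ is self-adjoint for these pairings. So $d_{k+1}$ is the transpose of $d_k$, and the two maps have the same rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-linking}]
For $S\subseteq[n]$, define a linear map $p\mapsto p_S$ from $W_j(K)\otimes E$ to the $(j-1)$-chains of $K[S]$ by
$$(\omega\otimes u)_S=\sum_{|\sigma|=j}\omega_\sigma\cdot[e_S](e_\sigma u)\cdot\sigma.$$
If $j=k$ and $|\rho|=k-1$, the coefficient of $\rho$ in the boundary of this chain is
$$\sum_{i\notin\rho}\omega(x_\rho x_i)\cdot[e_S](e_\rho e_iu).$$
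We may extend the sum to all $i$, since $e_\rho e_i=0$ for $i\in\rho$. Thus the boundary of $p_S$ is $(d_kp)_S$ for all $p\in P_k$. In particular, if $p\in\ker d_k$, then every $p_S$ is a cycle.

For $p=\omega\otimes u$ and $p'=\omega'\otimes u'$ in $P_k$, equation~\eqref{eq-plucker} gives the identity of chains
\begin{equation}
\sum_{S\subseteq[n]}p_S*p'_{\bar S}=\sum_{\sigma,\tau}\omega_\sigma\,\omega'_\tau\cdot[e_{[n]}](e_\sigma e_\tau uu')\cdot\sigma*\tau=\kappa(uu')\,z(\omega,\omega').
\label{eq-join}
\end{equation}
Let $\widehat B$ be the bilinear form on $P_k$ with $\widehat B(\omega\otimes u,\omega'\otimes u')=B(\omega,\omega')\kappa(uu')$. Extending~\eqref{eq-join} bilinearly and taking degrees, we find that
$$\widehat B(p,p')=\sum_{S\subseteq[n]}\lambda_S(p_S,p'_{\bar S})\qquad\text{for all }p,p'\in\ker d_k.$$
So the restriction of $\widehat B$ to $\ker d_k$ has rank at most $\sum_S\rank\lambda_S$. On the other hand, $\widehat B$ is a tensor product of nondegenerate forms by Corollary~\ref{cor-nondegenerate}, so this restriction has rank at least $\dim P_k-2\rank d_k$. Lemma~\ref{lem-koszul} completes the proof.
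\end{proof}

\section{The genus lower bound}

Throughout this section, $N$ is a cubical $2k$-manifold with an immersion $\pi\colon N\to Q_n$, and $f\colon N^{(k)}\to M$ is an embedding in a closed $2k$-manifold.

\subsection{Cycles that meet at one vertex}

Let $v$ be a vertex of $N$. After reflecting the cube so that $\pi(v)=0$, the immersion identifies a neighborhood of $v$ in $N^{(k)}$ with a neighborhood of $0$ in the set of nonnegative vectors whose support is a face of $N_v$ with at most $k$ elements. Write $y=y^+-y^-$ for the decomposition of a vector into its positive and negative parts. Choose a chart of $M$ around $f(v)$. For sufficiently small $\varepsilon>0$, the formula
$$\phi_v(y)=\frac{f(\varepsilon y^+)-f(\varepsilon y^-)}{\|f(\varepsilon y^+)-f(\varepsilon y^-)\|}$$
defines a Gauss map for $N_v$, since $f$ is injective. We denote its linking forms by $\lambda_{v,S}$.

For $k$-cycles $a$ and $b$ of $N$, let $a\cdot b$ be the intersection number of $f_*[a]$ and $f_*[b]$ in $M$. This bilinear form factors through $H_k(M)$, so its rank is at most $b_k(M)$. The \emph{support} $|a|$ of a chain is the union of the closed cells that occur in it.

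\begin{lemma}
If $a$ and $b$ are $k$-cycles with $|a|\cap|b|\subseteq\{v\}$, then $a\cdot b=\deg_{\phi_v}(a_v*b_v)$.
\label{lem-local}
\end{lemma}
\begin{proof}
The number $a\cdot b$ is the value on $(f\times f)_*[a\times b]$ of the Thom class of the diagonal, which lies in $H^{2k}(M\times M,\,M\times M\setminus\text{diagonal})$. Over any chart, this class is the pullback of the generator of $H^{2k}(\R^{2k},\R^{2k}\setminus0)$ under subtraction (see~\cite[\S6.2]{Spanier}). If the supports are disjoint, then both sides vanish.

Otherwise, $(v,v)$ is the only point of $|a|\times|b|$ that is mapped to the diagonal. By excision, $a\cdot b$ can be computed in a small neighborhood of this point. The chains $a_v$ and $b_v$ use disjoint sets of vertices, because $|a|$ and $|b|$ share no edge. So $(y^+,y^-)\mapsto y^+-y^-$ identifies such a neighborhood with a cone over $|a_v*b_v|$, and it identifies the local class of $a\times b$ with the cone over $a_v*b_v$. Evaluating the pullback of the Thom class on this cone gives the degree of $\phi_v$ on its boundary.
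\end{proof}

\subsection{Sweeping the complex}

Fix a vertex $w$ of $Q_n$. For each vertex $v$ of $N$, let $S(v,w)$ be the set of coordinates in which $\pi(v)$ and $w$ differ.

\begin{lemma}
For every vertex $w$ of $Q_n$,
$$b_k(M)-b_k(N)\ \geq\ \sum_{v}\Big(\rank\lambda_{v,S(v,w)}-\tilde b_{k-1}\big(N_v[S(v,w)]\big)\Big).$$
\label{lem-sweep}
\end{lemma}
\begin{proof}
Order the vertices of $N$ linearly so that $|S(v,w)|$ is nondecreasing. Let $N_{\leq v}$ consist of the cells all of whose vertices are at most $v$, and define $N_{<v}$, $N_{\geq v}$, and $N_{>v}$ similarly. Let $L_v^-$ and $L_v^+$ be the subcomplexes of $N_v$ induced on $S(v,w)$ and on its complement. Then $v$ is the last vertex of $[v,\sigma]$ exactly when $\sigma\in L_v^-$, and it is the first vertex exactly when $\sigma\in L_v^+$. So the chain complexes of the pairs $(N_{\leq v},N_{<v})$ and $(N_{\geq v},N_{>v})$ are those of $L_v^-$ and $L_v^+$, shifted up by one degree.

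Let $r_j^-$ be the sum, over all $v$, of the ranks of the connecting maps
$$H_j(N_{\leq v},N_{<v})\to H_{j-1}(N_{<v}).$$
Define $r_j^+$ in the same way from the reversed order, and put $\mu_j^\pm=\sum_v\tilde b_{j-1}(L_v^\pm)$. Summing dimensions in the long exact sequences of the pairs gives
$$\mu_j^\pm=b_j(N)+r_j^\pm+r_{j+1}^\pm.$$
Alexander duality in the links gives $\mu_j^+=\mu^-_{2k-j}$, and Poincar\'e duality gives $b_j(N)=b_{2k-j}(N)$. Starting from $r_0^+=r^-_{2k+1}=0$, induction on $j$ shows that $r_j^+=r^-_{2k+1-j}$. In particular $r_k^+=r_{k+1}^-$, so
\begin{equation}
b_k(N)=\mu_k^--r_k^--r_k^+.
\label{eq-morse}
\end{equation}

Next, consider the subspaces
$$Y_v^-=\{a_v: a\in Z_k(N_{\leq v})\}\subseteq Z_{k-1}(L_v^-),\qquad Y_v^+=\{b_v: b\in Z_k(N_{\geq v})\}\subseteq Z_{k-1}(L_v^+).$$
A relative $k$-cycle of $(N_{\leq v},N_{<v})$ extends to a cycle of $N_{\leq v}$ exactly when its class is killed by the connecting map. Hence the codimensions of the $Y_v^-$ sum to $r_k^-$, and likewise those of the $Y_v^+$ sum to $r_k^+$.

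For each $v$, lift a basis of $Y_v^-$ to cycles of $N_{\leq v}$, and lift a basis of $Y_v^+$ to cycles of $N_{\geq v}$. Form the matrix of intersection numbers between the cycles of the first kind and those of the second kind, with blocks indexed by pairs of vertices. If $v<v'$, then $N_{\leq v}$ and $N_{\geq v'}$ are disjoint, so the block $(v,v')$ is zero. The matrix is therefore block triangular, and its rank is at least the sum of the ranks of its diagonal blocks. Since $N_{\leq v}\cap N_{\geq v}=\{v\}$, Lemma~\ref{lem-local} shows that the block $(v,v)$ represents the restriction of $\lambda_{v,S(v,w)}$ to $Y_v^-\times Y_v^+$. We conclude that
$$b_k(M)\ \geq\ \sum_v\rank\lambda_{v,S(v,w)}-r_k^--r_k^+.$$
Subtracting~\eqref{eq-morse} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The inclusion of $N^{(k)}$ in $N$ shows that $\eg(N^{(k)})\leq b_k(N)$. For the other direction, sum the inequality of Lemma~\ref{lem-sweep} over all $2^n$ vertices $w$ of $Q_n$. For a fixed $v$, the set $S(v,w)$ runs through every subset of $[n]$ once, so
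$$2^n\big(b_k(M)-b_k(N)\big)\ \geq\ \sum_v\sum_{S\subseteq[n]}\Big(\rank\lambda_{v,S}-\tilde b_{k-1}(N_v[S])\Big).$$
Each inner sum is nonnegative by Theorem~\ref{thm-linking}. Hence $b_k(M)\geq b_k(N)$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm-cube} and Corollary~\ref{cor-torus}]
Let $N$ and $g$ be as in the proof of Proposition~\ref{prop-upper}. Then $N^{(k)}=Q_n^{(k)}$, so Theorem~\ref{thm-main} and Proposition~\ref{prop-upper} give
$$2g=b_k(N)=\eg\big(Q_n^{(k)}\big)\leq2\gamma\big(Q_n^{(k)}\big)\leq2g.$$
This proves Theorem~\ref{thm-cube}. Corollary~\ref{cor-torus} follows by applying Theorem~\ref{thm-main} to the manifold of Proposition~\ref{prop-torus}.
\end{proof}

\end{document}
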